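\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}
\hypersetup{colorlinks=true,allcolors=blue}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem*{theorem*}{Theorem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\A}{\mathbb A}
\newcommand{\Sph}{\mathbb S^3}
\newcommand{\F}{\mathcal F}
\newcommand{\HdC}{{\mathbf H}_\C^2}
\newcommand{\HdR}{{\mathbf H}_\R^2}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\PO}{\mathrm{PO}}
\newcommand{\SU}{\mathrm{SU}}
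\newcommand{\UT}{\mathrm{UT}}
\newcommand{\Crown}{\mathrm{Crown}}
\newcommand{\arc}[2]{{#1}\curvearrowright{#2}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\title{Slim circles, $\C$-circles and winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A topological circle in the boundary $\Sph$ of the complex hyperbolic plane is slim if the Cartan invariants of its triples stay away from $\pm\pi/2$. Falbel, Guilloux and Will proved that the arcs of $\C$-circles with endpoints on a slim deformation of an $\R$-circle cover its complement. They also proved that some of these arcs meet whenever a slim circle is invariant under a non-real loxodromic transformation.

We give a short elementary proof of both statements. The first follows from computing one winding number in two ways, and the second from the intermediate value theorem. No deformation is needed, so the arcs cover the complement of every slim circle. This answers a question of the same authors. We also reprove their results on rigidity and on crown-type uniformisations.
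\end{abstract}

\section{Introduction}

The setting of this paper is the unit sphere $\Sph\subset\C^2$, which bounds the ball model of the complex hyperbolic plane $\HdC$. The complex lines meeting the ball cut the sphere along \emph{$\C$-circles}, and the images of $\Sph\cap\R^2$ under $\PU(2,1)$ are the \emph{$\R$-circles}. Two distinct points $x,y$ of the sphere divide the $\C$-circle through them into two open arcs, $\arc xy$ and $\arc yx$. Classically, the arcs with endpoints on an $\R$-circle foliate its complement.

Falbel, Guilloux and Will \cite{FGW} determined what remains of this foliation for more general curves. They introduced \emph{slim circles}: topological circles on which the absolute value of the Cartan invariant has supremum less than $\pi/2$. No regularity is assumed, and the limit sets of small deformations of cocompact $\R$-Fuchsian groups are examples. Our aim is to simplify the proof of their main theorem, \cite[Theorem 4.4]{FGW}, which has two parts. (Statement numbers refer to the arXiv version.)

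\subsection{Covering the complement of a slim circle}

\begin{theorem*}[First point of Theorem \ref{thm:main}]
Every point in the complement of a slim circle $E$ lies on an arc $\arc xy$ with $x\neq y$ in $E$.
\end{theorem*}

In \cite{FGW} this is proved when $E$ is joined to an $\R$-circle by a continuous family of slim circles, and the general case is left as a question. The proof there shows that the poles of the secant lines of $E$ form a M\"obius band in $\CP^2$ with boundary $E$. This band is capped by a disc, the resulting surface is shown to vary continuously with $E$, and the conclusion comes from the intersection form on $H_2(\CP^2,\Z/2\Z)$. We know of no other earlier proof.

We use only winding numbers of loops in $\C^*$. Let three points travel around $E$, a third of a turn apart. Their determinant is invariant under cyclic permutations, so its winding number is a multiple of $3$. If a point $p$ were on no secant line, the projection from $p$ would send $E$ to a simple closed plane curve, and the same winding number would be $\pm1$.

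Two ingredients of this argument are known, and we prove each in a few lines. The first is that the $\C$-circle through two nearby points of a slim set is small. This is the horizontality property of \cite[Proposition 3.11]{FGW}, which is close to \cite[Theorem B]{PSW}. The second is that the chords of a simple closed plane curve turn exactly once. This goes back to Hopf's work on the Umlaufsatz \cite{Hopf}; the integer in question is also called the cyclic Wu number \cite[Section 6]{ABMNS}.

\subsection{Intersecting arcs and rigidity}

A loxodromic element of $\PU(2,1)$ is \emph{non-real} if its cube has non-real trace.

\begin{theorem*}[Second point of Theorem \ref{thm:main}]
If a slim circle $E$ is invariant under a non-real loxodromic transformation, then two distinct arcs with endpoints in $E$ intersect.
\end{theorem*}

Here we keep the idea of \cite[Theorem 4.18]{FGW}: the curve spirals around the fixed points, which forces a certain function to change sign. We replace the asymptotic expansions used there, which rely on horizontality, by the exact identity \eqref{eq:sign}. The rigidity theorem of \cite{FGW} follows, see Corollary \ref{cor:rigidity}.

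\subsection{Crowns}

The proof of Theorem \ref{thm:main} uses no outside result beyond the basic properties of the Cartan invariant and of loxodromic elements recalled in Section \ref{sec:geometry}. Section \ref{sec:crowns} is an independent complement. In it we derive the uniformisation theorem \cite[Theorem 5.6]{FGW} from standard deformation theory, so that the M\"obius band is not needed there either. We do not revisit the explicit foliations that \cite{FGW} associates to bent $\R$-circles.

\section{Geometry of the sphere}\label{sec:geometry}

A reference for this section is \cite{Goldman}. The group $\PU(2,1)$ acts projectively on $\CP^2$, preserving a Hermitian form $\langle\cdot,\cdot\rangle$ of signature $(2,1)$. We use two affine charts.

\subsection{The ball model and the Cartan invariant}

For distinct points $x,y$ of the unit sphere $\Sph\subset\C^2$, set
\[
h(x,y)=1-x_1\bar y_1-x_2\bar y_2 .
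\]
This is minus the Hermitian product of the lifts $(x,1)$ and $(y,1)$. Its real part is $\frac12|x-y|^2>0$. Thus $\psi(x,y)=\arg h(x,y)\in(-\frac\pi2,\frac\pi2)$ is a continuous antisymmetric function of pairs of distinct points.

The \emph{Cartan invariant} of three distinct points is
\[
\A(x,y,z)=\arg\bigl(h(x,y)h(y,z)h(z,x)\bigr).
\]
It is $\PU(2,1)$-invariant, lies in $[-\frac\pi2,\frac\pi2]$, and equals $\pm\frac\pi2$ exactly when the three points are on a $\C$-circle \cite[Chapter 7]{Goldman}. We have
\begin{equation}\label{eq:cartan}
\A(x,y,z)=\psi(x,y)+\psi(y,z)+\psi(z,x),
\end{equation}
since the two sides agree modulo $2\pi$ and differ by less than $2\pi$.

Let $D(x,y)$ be the disc in which the complex line through $x$ and $y$ meets the closed unit ball. Let $c$ be its centre, $r$ its radius and $u$ a unit vector directing the line. Then $u$ is orthogonal to $c$ and $r^2=1-|c|^2$. Writing $x=c+\xi u$ and $y=c+\eta u$ with $|\xi|=|\eta|=r$, we find $h(x,y)=\xi(\bar\xi-\bar\eta)$, so that $|h(x,y)|=r|x-y|$. Comparing with the real part of $h$ gives
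\begin{equation}\label{eq:diam}
\diam D(x,y)=\frac{|x-y|}{\cos\psi(x,y)}.
\end{equation}

\subsection{The Siegel model and loxodromic elements}

In the Siegel model, the sphere is
\[
\{(w,z)\in\C^2 : \Re w=-|z|^2\}\cup\{\infty\},
\]
and the $\C$-circles through $\infty$ are cut out by the lines $z=\text{constant}$. A loxodromic element $\gamma$ is conjugate to one with matrix $\mathrm{diag}(\kappa,\bar\kappa/\kappa,1/\bar\kappa)$, where $\kappa=re^{i\varphi}$ and $r>1$. The latter fixes $0$ and $\infty$, and acts by
\begin{equation}\label{eq:lox}
(w,z)\longmapsto(r^2w,\mu z),\qquad \mu=re^{-3i\varphi}.
\end{equation}
Since $\Im\tr(\gamma^3)=(r^3+r^{-3}-2\cos3\varphi)\sin3\varphi$, the element $\gamma$ is non-real if and only if $\mu\notin\R$.

\section{Slimness and chords of closed curves}

\subsection{Short chords of a slim circle}

By a \emph{circle} we mean a subset of $\Sph$ homeomorphic to $\R/\Z$.

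\begin{definition}[\cite{FGW}]
A subset $E$ of $\Sph$ is \emph{hyperconvex} if no $\C$-circle contains three of its points. It is \emph{slim} if the supremum $\A(E)$ of $|\A|$ over triples of distinct points of $E$ is less than $\pi/2$.
\end{definition}

Slim sets are hyperconvex. The only other consequence of slimness that we need is the following.

\begin{lemma}\label{lem:small}
Let $E$ be a slim circle. Then $\diam D(x,y)\to0$ as $|x-y|\to0$, uniformly for $x\neq y$ in $E$.
\end{lemma}

\begin{proof}
By compactness, it suffices to consider sequences $x_n\neq y_n$ in $E$ converging to the same point $x$. Fix $z\in E\setminus\{x\}$. By antisymmetry, $\psi(y_n,z)+\psi(z,x_n)\to0$. So \eqref{eq:cartan} gives $\limsup|\psi(x_n,y_n)|\leqslant\A(E)<\pi/2$, and we conclude by \eqref{eq:diam}.
\end{proof}

\subsection{Chords of a plane curve}

All winding numbers are taken around $0\in\C$.

\begin{lemma}\label{lem:hopf}
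Let $c:\R/\Z\to\C$ be continuous and injective, and let $0<\varepsilon<1$. Then the loop $s\mapsto c(s+\varepsilon)-c(s)$ has winding number $\pm1$.
\end{lemma}

\begin{proof}
Let $\theta(s,t)$ be a continuous argument of $c(t)-c(s)$ on the convex strip $\{s<t<s+1\}\subset\R^2$. Replacing $(s,t)$ by $(t,s+1)$ reverses the chord. Hence
\[
\theta(t,s+1)-\theta(s,t)=n\pi
\]
for an odd integer $n$, which is constant by continuity. Applying this twice gives $\theta(s+1,t+1)-\theta(s,t)=2n\pi$, so $n$ is the winding number of our loop.

After a rotation, we may assume that the curve meets three distinct horizontal lines. Take its leftmost point on each of the first two, and its rightmost point $m$ on the third. Name the two leftmost points $a$ and $b$ so that $a,m,b$ have parameters $s_a<s_m<s_b<s_a+1$. Consider the polygonal path in the strip
\[
(s_a,s_b)\to(s_m,s_b)\to(s_m,s_a+1)\to(s_b,s_a+1).
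\]
On its three sides the chord equals $b-c(s)$, $c(t)-m$ and $a-c(s)$ respectively. By the choice of $a$, $b$ and $m$, it is never a positive real number. So $\theta$ changes by less than $2\pi$ in absolute value along the path. This change is $n\pi$, whence $n=\pm1$.
\end{proof}

\section{Arcs of $\C$-circles with endpoints on a slim circle}

For a hyperconvex circle $E$, we write, as in \cite{FGW},
\[
\Omega_E=\Sph\setminus E,\qquad M_E=\{(x,y,p): x\neq y\in E,\ p\in\arc xy\}.
\]
Here $\arc xy$ runs from $x$ to $y$ for the complex orientation of $\partial D(x,y)$. By hyperconvexity, the map $\F_E:(x,y,p)\mapsto p$ takes its values in $\Omega_E$.

\begin{theorem}\label{thm:main}
Let $E$ be a slim circle.
\begin{itemize}
\item {\bf [Surjectivity]} The map $\F_E:M_E\to\Omega_E$ is surjective.
\item {\bf [Non-injectivity]} If a non-real loxodromic transformation preserves $E$, then $\F_E$ is not injective.
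\end{itemize}
\end{theorem}

We treat the two points separately.

\subsection{A winding number and surjectivity}

We work in the ball model. For $x,y,z\in\C^2$, set
\[
[x,y,z]=\det(y-x,z-x).
\]
This is the determinant of the lifts $(x,1),(y,1),(z,1)$. It is invariant under cyclic permutations, and vanishes exactly when the three points lie on a complex line.

\begin{proof}[Proof of the first point of Theorem \ref{thm:main}]
Suppose that $p\in\Omega_E$ lies on no complex line through two points of $E$. After a unitary change of coordinates, $p=(1,0)$. Let $e:\R/\Z\to E$ be a homeomorphism.

The straight segment $\sigma_s$ from $e(s+\frac23)$ to $p$ meets the sphere only at its endpoints, so it misses $e(s)$. By compactness, its distance to $e(s)$ is at least some $d>0$ independent of $s$. By Lemma \ref{lem:small}, we can fix $\varepsilon\in(0,\frac13)$ such that all the discs $D(e(s),e(s+\varepsilon))$ have diameter less than $d$. Since $\sigma_s$ lies in the closed ball, it then misses the whole complex line through $e(s)$ and $e(s+\varepsilon)$.

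The three loops
\begin{align*}
f_1(s)&=[\,e(s),\ e(s+\tfrac13),\ e(s+\tfrac23)\,],\\
f_2(s)&=[\,e(s),\ e(s+\varepsilon),\ e(s+\tfrac23)\,],\\
f_3(s)&=[\,e(s),\ e(s+\varepsilon),\ p\,]
\end{align*}
are homotopic in $\C^*$. To pass from $f_1$ to $f_2$, decrease $\frac13$ to $\varepsilon$ in the second entry: the determinant does not vanish because $E$ is hyperconvex. To pass from $f_2$ to $f_3$, slide the third entry along $\sigma_s$.

By cyclic invariance, $f_1(s+\frac13)=f_1(s)$. So the winding number of $f_1$ is a multiple of $3$.

On the other hand, for $x,y\in E$ we have
\[
[x,y,p]=\det(x-p,y-p)=(1-x_1)(1-y_1)\bigl(\Pi(y)-\Pi(x)\bigr),
\]
where $\Pi(x)=x_2/(x_1-1)$. Our assumption on $p$ therefore says that $\Pi$ is injective on $E$. The factors $1-x_1$ and $1-y_1$ have positive real part, and contribute nothing to the winding number of $f_3$. By Lemma \ref{lem:hopf} applied to $c=\Pi\circ e$, this winding number is $\pm1$. This is a contradiction.
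\end{proof}

Adding any point to $E$ thus puts three points on a $\C$-circle, which gives:

\begin{corollary}\label{cor:maximal}
Every slim circle is maximal among hyperconvex subsets of $\Sph$, and in particular among slim subsets.
\end{corollary}

\begin{example}
Hyperconvexity alone does not give surjectivity. The circle $\{(u,u^2)/\sqrt2:|u|=1\}$ lies on a smooth conic, so it is hyperconvex. The line through the points with parameters $u\neq v$ meets $\{x_1=0\}$ at $(0,-uv/\sqrt2)$, which is inside the ball. Hence the arcs miss the entire $\C$-circle $\Sph\cap\{x_1=0\}$.
\end{example}

\subsection{A change of sign and non-injectivity}

The second point of Theorem \ref{thm:main} follows from a more precise statement, which contains \cite[Theorem 4.18]{FGW}.

\begin{proposition}\label{prop:meet}
Let $E$ be a hyperconvex circle invariant under a non-real loxodromic element $\gamma$. Then the fixed points $p^\pm$ of $\gamma$ belong to $E$. Moreover, for every $a\in E\setminus\{p^-,p^+\}$, there are infinitely many $b\in E$ such that the $\C$-circle through $a,b$ meets the $\C$-circle through $p^-,p^+$ at a point of $\Omega_E$.
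\end{proposition}

\begin{proof}
The points $p^\pm$ are the limits of $\gamma^{\pm n}(a)$, so they belong to $E$. We work in the Siegel model, with $p^-=0$, $p^+=\infty$ and $\gamma$ given by \eqref{eq:lox}. By hyperconvexity, the coordinate $z$ is injective on $E\setminus\{\infty\}$.

Write $a=(w_a,z_a)$, and let $J$ be the component of $E\setminus\{0,\infty\}$ that does not contain $a$. For $b=(w_b,z_b)$ in the open interval $J$, the ratio $\zeta=z_b/z_a$ is neither $0$ nor $1$. The line through $a$ and $b$ meets the line $\{z=0\}$ at the point
\[
q(b)=(W(b),0),\qquad W(b)=\frac{\zeta w_a-w_b}{\zeta-1}.
\]
This point is on the sphere if and only if $\Re W(b)=0$. Whenever $\zeta$ is real, we have
\begin{equation}\label{eq:sign}
\Re W(b)=\frac{-\zeta|z_a|^2+\zeta^2|z_a|^2}{\zeta-1}=\zeta\,|z_a|^2 .
\end{equation}

Let $\theta$ be a continuous argument of $\zeta$ on $J$. The map $\gamma^2$ preserves $J$ and multiplies $\zeta$ by $\mu^2$, which is not a positive real number. So $\theta\circ\gamma^2-\theta$ is a non-zero constant, and $\theta$ is unbounded towards an end of $J$. In every neighbourhood of that end, $\zeta$ therefore takes both positive and negative real values. By \eqref{eq:sign} and the intermediate value theorem, $\Re W$ has infinitely many zeros in $J$.

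For each zero $b$, the point $q(b)$ lies on both $\C$-circles. It is not in $E$, since these $\C$-circles meet $E$ in the disjoint sets $\{a,b\}$ and $\{0,\infty\}$.
\end{proof}

Such a point lies on an arc with endpoints $a,b$ and on an arc with endpoints $p^-,p^+$. This completes the proof of Theorem \ref{thm:main}.

\subsection{Rigidity}

Recall that a discrete subgroup of $\PU(2,1)$ is \emph{$\R$-Fuchsian} if it preserves a real plane. Together with Corollary \ref{cor:maximal}, the next statement contains \cite[Theorem 4.20]{FGW}. As in that paper, the point is to find a non-real loxodromic element. We use the following theorem of Chen and Greenberg \cite[Section 4.4]{CG}: a subgroup of $\SU(2,1)$ that is not dense for the real Zariski topology either fixes a point of $\Sph$, or preserves a point, a geodesic, a complex line or a real plane of $\HdC$.

\begin{corollary}\label{cor:rigidity}
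Let $\Delta\subset\PU(2,1)$ be a convex-cocompact group whose limit set $\Lambda$ is a slim circle. The arcs $\arc xy$, for $x\neq y$ in $\Lambda$, are pairwise disjoint if and only if $\Delta$ is $\R$-Fuchsian.
\end{corollary}

\begin{proof}
Suppose that the arcs are disjoint. By Selberg's lemma, $\Delta$ has a torsion-free subgroup $\Delta'$ of finite index. Its limit set is $\Lambda$ and its non-trivial elements are loxodromic. By Theorem \ref{thm:main}, its preimage in $\SU(2,1)$ satisfies the non-trivial polynomial equation $\Im\tr(g^3)=0$, so it is not Zariski dense. Being discrete and non-elementary, $\Delta'$ fixes no point of $\Sph$. It therefore preserves one of the subspaces listed above, whose boundary must contain $\Lambda$. As $\Lambda$ is a hyperconvex circle, this subspace is a real plane and $\Lambda$ is its whole boundary. Thus $\Delta$ preserves this plane.

Conversely, if $\Delta$ is $\R$-Fuchsian, we may assume that $\Lambda=\Sph\cap\R^2$. Distinct pairs of points of $\Lambda$ span distinct lines defined over $\R$. A common point of two such lines is real, and so is not in $\Sph\setminus\Lambda$.
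\end{proof}

\section{Crowns and drilled unit tangent bundles}\label{sec:crowns}

Let $\Sigma=\Gamma\backslash\HdR$ be a closed hyperbolic surface, and let $\rho_0$ be the inclusion $\Gamma\subset\PO(2,1)\subset\PU(2,1)$. For a representation $\rho$ near $\rho_0$, we denote by $\Lambda_\rho$ the limit set and by $\Omega_\rho$ its complement. We abbreviate the index $\rho_0$ to $0$.

\subsection{Standard facts}

We rely on three classical results, all of which are also used in \cite{FGW}.

\begin{enumerate}
\item[(a)] \emph{The Fuchsian quotient} (see \cite[Proposition 2.7]{GKL} and \cite[Section 2.6]{FGW}). Rotating a unit vector of $\HdR$ by the complex structure and following the resulting ray to infinity identifies $\UT\HdR$ with $\Omega_0$. Orbits of the geodesic flow correspond to the arcs $\arc xy$, and $\Gamma\backslash\Omega_0$ is the unit tangent bundle $\UT\Sigma$.

\item[(b)] \emph{Stability} (see \cite[Section 5]{GW}). Near $\rho_0$, representations are faithful and convex-cocompact, so $\Gamma$ acts freely and properly on $\Omega_\rho$. For $o\in\HdC$, the orbit maps $g\mapsto\rho(g)o$ are quasi-isometric embeddings with uniform constants. Hence they extend to $\Gamma\cup\partial\Gamma$, jointly continuously in $\rho$ and the point, by equivariant homeomorphisms $B_\rho:\partial\Gamma\to\Lambda_\rho$.

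\item[(c)] \emph{The Ehresmann--Thurston principle} \cite[Section I.1.7]{CEG}, applied to the closed manifold $\Gamma\backslash\Omega_0$. For $\rho$ near $\rho_0$, there is a local diffeomorphism $f_\rho:\Omega_0\to\Sph$ with $f_\rho(gx)=\rho(g)f_\rho(x)$. It tends to the inclusion, in the $C^1$ topology on compact sets, as $\rho\to\rho_0$.
\end{enumerate}

Fact (b) has the following consequence, for $\rho$ near $\rho_0$:
\begin{equation}\label{eq:dynamics}
\rho_n\to\rho,\quad g_n\to\xi\in\partial\Gamma,\quad p_n\to p\in\Omega_\rho
\quad\Longrightarrow\quad \rho_n(g_n)p_n\to B_\rho(\xi).
\end{equation}
Indeed, $\rho_n(g_n)o\to B_\rho(\xi)$, while $\rho_n(g_n)^{-1}o$ accumulates only on $\Lambda_\rho$, hence not at $p$. So \eqref{eq:dynamics} is the usual convergence property of isometries of $\HdC$.

\subsection{Deforming one closed curve}

Let $\gamma\in\Gamma$ be primitive, let $\lambda$ be the corresponding oriented closed geodesic, and let $\UT\Sigma(\lambda)$ be the complement of its lift to $\UT\Sigma$. Denote by $\alpha_\rho$ the arc of $\C$-circle from the repelling to the attracting fixed point of $\rho(\gamma)$. The associated \emph{crown} is
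\[
\Crown_\rho=\Lambda_\rho\cup\bigcup_{g\in\Gamma/\langle\gamma\rangle}\rho(g)\alpha_\rho .
\]
It is \emph{embedded} if the arcs in this union are pairwise disjoint.

\begin{theorem}[{\cite[Theorem 5.6]{FGW}}]
For $\rho$ close enough to $\rho_0$, the set $\Crown_\rho$ is embedded and homotopic in $\Sph$ to $\Crown_0$, and $\rho(\Gamma)\backslash(\Sph\setminus\Crown_\rho)$ is homeomorphic to $\UT\Sigma(\lambda)$.
\end{theorem}

Rather than control infinitely many arcs in the sphere, we follow one closed curve in the quotient. The first step is a version of the argument for \cite[Theorem 9.12]{GW}, which is also used in \cite{FGW}.

\begin{proof}
\emph{Step 1: for $\rho$ near $\rho_0$, the map $f_\rho$ is a diffeomorphism onto $\Omega_\rho$.}
Let $K$ be a compact set with $\Gamma K=\Omega_0$. For $\rho$ near $\rho_0$, the set $f_\rho(K)$ misses $\Lambda_\rho$, so $f_\rho(\Omega_0)=\rho(\Gamma)f_\rho(K)$ is contained in $\Omega_\rho$. This image is open, and it is closed in $\Omega_\rho$ because the action is proper. A circle does not separate $\Sph$, so the image is all of $\Omega_\rho$.

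If injectivity failed along a sequence $\rho_n\to\rho_0$, there would be $x_n,y_n\in K$ and $g_n\in\Gamma$ with $x_n\neq g_ny_n$ and
\[
f_{\rho_n}(x_n)=f_{\rho_n}(g_ny_n)=\rho_n(g_n)f_{\rho_n}(y_n).
\]
The left-hand side accumulates only in $K$, so by \eqref{eq:dynamics} the $g_n$ take finitely many values. Thus $x_n$ and $g_ny_n$ stay in a fixed compact subset of $\Omega_0$. By $C^1$ convergence to the inclusion, $f_{\rho_n}$ is injective on this subset for large $n$, a contradiction.

\emph{Step 2: the quotient.}
Choose lifts $v^\pm_\rho\in\C^3$ of the fixed points of $\rho(\gamma)$, depending continuously on $\rho$, with $\langle v_\rho^+,v_\rho^-\rangle=\pm i$. Let $r_\rho>1$ be the spectral radius of $\rho(\gamma)$. For the appropriate sign, the formula
\[
\alpha_\rho(s)=\C\cdot\bigl(v_\rho^-+r_\rho^{2s}v_\rho^+\bigr),\qquad s\in\R,
\]
parametrises the arc $\alpha_\rho$, and $\alpha_\rho(s+1)=\rho(\gamma)\alpha_\rho(s)$. For $\rho$ near $\rho_0$, the segment $\alpha_\rho([0,1])$ lies in $\Omega_\rho$, hence so does the whole arc. Therefore $f_\rho^{-1}\circ\alpha_\rho$ descends to a closed curve
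\[
k_\rho:\R/\Z\longrightarrow\Gamma\backslash\Omega_0=\UT\Sigma,
\]
which tends to $k_0$ in the $C^1$ topology as $\rho\to\rho_0$.

By (a), and since $\gamma$ is primitive, $k_0$ is an embedding onto the lift of $\lambda$. A curve $C^1$-close to an embedded closed curve is embedded and ambient isotopic to it \cite[Chapters 2 and 8]{Hirsch}. As the action is free, the injectivity of $k_\rho$ implies that the crown is embedded. Moreover, $f_\rho$ identifies $\rho(\Gamma)\backslash(\Sph\setminus\Crown_\rho)$ with the complement of $k_\rho$, which is homeomorphic to $\UT\Sigma(\lambda)$.

\emph{Step 3: the homotopy.}
The space of representations is a real algebraic set, so it is locally path connected. Join $\rho_0$ to $\rho$ by a path $\rho_t$ along which the previous steps apply, and define $H_t:\Crown_0\to\Crown_{\rho_t}$ by
\[
H_t(B_0(\xi))=B_{\rho_t}(\xi),\qquad H_t(g\,\alpha_0(s))=\rho_t(g)\,\alpha_{\rho_t}(s),
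\]
for $\xi\in\partial\Gamma$, $g\in\Gamma$ and $s\in[0,1]$. By Step 2, these are well-defined bijections. They are jointly continuous at points of the arcs, since the translates of $\alpha_0([0,1])$ are locally finite in $\Omega_0$. If $g_n\alpha_0(s_n)\to B_0(\xi)$, then \eqref{eq:dynamics} applied to $\rho_0$ forces $g_n\to\xi$. Joint continuity at points of $\Lambda_0$ then follows from \eqref{eq:dynamics} and (b).
\end{proof}

\begin{remark}
Slimness was not used in this proof, but it does hold near $\rho_0$, as observed in \cite{PSW,FGW}. Indeed, $\A(B_\rho(\xi_1),B_\rho(\xi_2),B_\rho(\xi_3))$ is jointly continuous, is $\Gamma$-invariant and vanishes for $\rho=\rho_0$, and $\Gamma$ acts cocompactly on distinct triples of $\partial\Gamma$.
\end{remark}

\end{document}
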